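# Why is Approximate Counting for Conjunctive Queries Tractable? A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas, Croquevielle, Jayaram and Riveros (STOC 2021) proved that the answers to a conjunctive query of bounded hypertree width can be approximately counted and almost uniformly sampled in polynomial time. Their result rests on an FPRAS and a uniform sampler for the trees of size $n$ accepted by a tree automaton. We give a short, self-contained proof of these theorems.

For each size, our algorithm stores one small weighted set of trees that approximates every union of state languages. Exchanging two sums carries this guarantee from smaller sizes to larger ones, and one Chernoff bound keeps the stored sets small. The same sets give a recursive sampler whose output is exactly uniform.

## 1 Introduction

A conjunctive query (CQ) $Q(\bar x)\leftarrow R_1(\bar u_1),\dots,R_r(\bar u_r)$ asks for those values of the output variables $\bar x$ that extend to an assignment making every atom true in a database $D$. We write $Q(D)$ for the set of answers. Testing whether there is an answer is NP-complete [CM77], but takes polynomial time for queries of bounded hypertree width [GLS02]. Exact counting remains #P-hard at width one [PS13]. Arenas, Croquevielle, Jayaram and Riveros showed that approximation is nevertheless possible, and the purpose of this paper is to give a simpler proof of their theorem.

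**Theorem 1.1** ([ACJR21, Theorem 1.1]). *Fix $k\ge1$. Given a CQ $Q$ of hypertree width at most $k$ and a database $D$, there is a fully polynomial-time randomized approximation scheme (FPRAS) for $|Q(D)|$, and a fully polynomial-time almost uniform sampler (FPAUS) for $Q(D)$.*

**Tree automata.** The answers to such a query can be encoded as the set $\mathcal L_n(\mathcal T)$ of trees with $n$ nodes accepted by a nondeterministic tree automaton $\mathcal T$. The substance of Theorem 1.1 is therefore the following result, which we also prove in full.

**Theorem 1.2** ([ACJR21, Theorem 1.3 and Section 4]). *Let $\mathcal T$ be a tree automaton, $n\ge1$, and $\varepsilon,\delta\in(0,1/2]$.*

1. *In time $\mathrm{poly}(|\mathcal T|,n,\varepsilon^{-1},\log\delta^{-1})$ one can compute a number that lies in $(1\pm\varepsilon)|\mathcal L_n(\mathcal T)|$ with probability at least $1-\delta$.*
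2. *There are a preprocessing step and a sampler, each running in time $\mathrm{poly}(|\mathcal T|,n,\log\delta^{-1})$, such that the following holds with probability at least $1-\delta$ over the preprocessing. Each call to the sampler independently returns an exactly uniform element of $\mathcal L_n(\mathcal T)$ or the failure symbol $\bot$. If $\mathcal L_n(\mathcal T)\neq\emptyset$, it returns $\bot$ with probability at most $1/2$.*
3. *There is an FPAUS for $\mathcal L_n(\mathcal T)$.*

We use only two outside results: the Chernoff bound and, for Theorem 1.1, the algorithm of [GLS02] that finds a hypertree decomposition.

### 1.1 Technical Overview

**One sketch for all unions.** For a set $R$ of states, let $T_i(R)$ be the set of trees of size $i$ accepted by at least one state in $R$. For each $i$ we compute a *sketch* $\mu_i$: a polynomial-size weighted set of trees in which $T_i(R)$ has weight close to $|T_i(R)|$, for every $R$ at once.

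**Growing the sketches.** Consider the trees $a(x,y)$ in $T_i(R)$ with a given root label and given subtree sizes. If $x$ is fixed, the admissible $y$ form a set $T_\ell(R')$ of the same kind, and likewise with the roles reversed. So when counting the pairs $(x,y)$ we may replace first one coordinate and then the other by its sketch. This argument is deterministic. Dependence between the stored trees does not matter, and the two sketches may even be the same.

**Shrinking the sketches.** Pairing squares the number of stored trees. We reduce it again by running the Karp–Luby union estimator on the explicit list of pairs, with the state languages sorted by increasing weight. With this order, a single run is accurate for all unions.

**Sampling.** We pick one of the pairs, redraw its left subtree given the right one, and then redraw the right subtree given the new left one. In the probability of any outcome, all the intermediate estimates cancel exactly.

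### 1.2 Related work

**Earlier proofs.** Gore et al. [GJK+97] gave a quasi-polynomial scheme, and [ACJR19] gave the first FPRAS for word automata. The proof for trees in [ACJR21] interleaves counting with sampling. Its sampler grows partial trees, and estimates their numbers of completions by a reduction to succinct word automata. These need a second FPRAS, with its own approximate rejection sampler. In our proof the counting algorithm never calls the sampler, and there are no partial trees or succinct automata.

Faster schemes for words appear in [MCM24, MdC25], and for succinct alphabets in [MMdC26]. Meel and de Colnet [MdC26] gave an FPRAS for context-free grammars and DNNF circuits, which yields another FPRAS for tree automata. Their proof first reduces circuit depth, and then bounds the correlations between reused samples through the overlaps of derivation trees. We need neither step. Their theorem is more general, and we do not recover it: we use the fact that a tree, unlike a word of a grammar, determines how it splits at the root.

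**Sources of the ideas.** The closest work in method is that of Bhattacharyya, Cormode, Fu and Meel [BCFM26], on total variation distance for structured probabilistic circuits and weighted tree automata. They also keep small weighted sets, combine two of them by fixing one coordinate at a time, and sparsify the product. Our counting algorithm has this same outline. Their sets preserve sums of absolute values of linear forms, using Lewis weights. Linear transitions count the runs of an automaton rather than the trees it accepts, so we preserve unions instead.

That all unions of $m$ sets can be preserved by a small reweighted sample is due to Badanidiyuru et al. [BDF+12], in the language of coverage functions. Lemma 4.1 is a version of their result, which we prove with the estimator of Karp and Luby [KL83]. A union bound over all sets of states already occurs in [ACJR19, ACJR21]. Using rejection to turn approximate counts into exact uniformity goes back to [JVV86]. What we add is the observation that coverage sketches compose along the transitions of a tree automaton, together with the sampler of Algorithm 2.

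## 2 Preliminaries

### 2.1 Trees and tree automata

Trees are finite, rooted, ordered, and labeled by a finite alphabet $\Sigma$. We write $a(t_1,\dots,t_d)$ for the tree with root label $a$ and subtrees $t_1,\dots,t_d$, and just $a$ when $d=0$. The size $|t|$ is the number of nodes.

A *tree automaton* $\mathcal T=(S,\Sigma,\Delta,I)$ has a finite set $S$ of states, a set $I\subseteq S$ of initial states, and an explicit list $\Delta$ of transitions $(s,a,q_1\cdots q_d)$ with $d\ge0$. The empty sequence of states is written $\lambda$. A state $s$ *accepts* $a(t_1,\dots,t_d)$ if there is a transition $(s,a,q_1\cdots q_d)$ such that each $q_j$ accepts $t_j$. The states accepting a given tree can be computed from the leaves up in polynomial time.

The set $\mathcal L_n(\mathcal T)$ consists of the trees of size $n$ accepted by some initial state. We assume that $S$ and $\Sigma$ are nonempty, since otherwise nothing is accepted. A tree is *binary* if each node has zero or two children, and an automaton is *binary* if $d\in\{0,2\}$ in every transition.

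### 2.2 Approximate counting and almost uniform sampling

We write $u=(1\pm\varepsilon)v$ for $|u-v|\le\varepsilon v$. An *FPRAS* for a quantity $N$ outputs $(1\pm\varepsilon)N$ with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$. An *FPAUS* for a set $L$ always outputs an element of $L\cup\{\bot\}$, gives each element of $L$ probability $(1\pm\delta)/|L|$, and runs in time polynomial in the input size and $\log(1/\delta)$.

As in [ACJR21], an algorithm may draw from an explicitly listed distribution with rational probabilities. Fair bits simulate such a draw exactly in expected polynomial time, or with exponentially small error in worst-case polynomial time. The convention therefore matters only for exact uniformity.

**Chernoff bound** (see [DP09]). If $X$ is a sum of independent random variables with values in $[0,b]$, where $b>0$, and $0<\eta<1$, then
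$$\Pr\big[\,|X-\mathbb EX|>\eta\,\mathbb EX\,\big]\le 2\exp\!\big(-\eta^2\,\mathbb EX/(3b)\big).$$

### 2.3 Reduction to binary automata

The following encoding is standard [CDG+07].

**Lemma 2.1.** *From a tree automaton $\mathcal T$ one can compute in polynomial time a binary automaton $\mathcal T'$ such that, for every $n$, there is a bijection $\mathcal L_n(\mathcal T)\to\mathcal L_{2n-1}(\mathcal T')$ computable in polynomial time in both directions.*

*Proof.* Take a new label $@$, and define
$$e(a)=a,\qquad e(a(t_1,\dots,t_d))=@\big(e(a(t_1,\dots,t_{d-1})),\,e(t_d)\big).$$
This map is injective and is inverted by reading the recursion backwards. The tree $e(t)$ has one leaf for each node of $t$ and one $@$ for each edge, so its size is $2|t|-1$.

For each transition $\tau=(s,a,q_1\cdots q_d)$, create new states $\tau_0,\dots,\tau_{d-1}$ and put $\tau_d=s$. Replace $\tau$ by the transitions $(\tau_0,a,\lambda)$ and $(\tau_j,@,\tau_{j-1}q_j)$ for $1\le j\le d$. Each new state has exactly one transition. Hence an old state $s$ now accepts precisely the trees $@(\cdots@(a,u_1)\cdots,u_d)$ for which some $(s,a,q_1\cdots q_d)\in\Delta$ has each $q_j$ accepting $u_j$. By induction on size, these are the encodings of the trees that $s$ accepted in $\mathcal T$. ∎

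## 3 From Queries to Automata

An assignment of constants to variables *satisfies* an atom if it turns the atom into a fact of $D$. Every variable of $Q$ occurs in some atom, and $Q(D)$ consists of the restrictions to $\bar x$ of the assignments that satisfy all atoms.

A *hypertree decomposition* of width at most $k$ is a rooted tree in which each node $p$ carries a set $\chi(p)$ of variables and a set $\xi(p)$ of at most $k$ atoms of $Q$. It satisfies the following conditions, and a fourth that we do not need.

- **(H1)** The variables of each atom lie together in some $\chi(p)$.
- **(H2)** For each variable $z$, the nodes $p$ with $z\in\chi(p)$ form a connected subtree.
- **(H3)** Each variable in $\chi(p)$ occurs in an atom of $\xi(p)$.

The hypertree width of $Q$ is the least $k$ for which such a decomposition exists. For fixed $k$, a decomposition of width at most $k$ can be found in polynomial time whenever there is one [GLS02].

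We now deduce Theorem 1.1 from Theorem 1.2, essentially by the reduction in [ACJR21].

*Proof of Theorem 1.1.* Compute a decomposition. Replace each node with $d>2$ children by a path of $d$ copies of it, and attach one of the children to each copy. This preserves (H1)–(H3) and leaves at most two children per node. Let $n$ be the number of nodes.

For a node $p$, let $H_p$ be the set of assignments on $\chi(p)$ that

- extend to an assignment satisfying all atoms of $\xi(p)$, and
- satisfy every atom of $Q$ whose variables all lie in $\chi(p)$.

By (H3), we can list $H_p$ in polynomial time by trying every choice of one fact for each of the at most $k$ atoms in $\xi(p)$.

The automaton $\mathcal T$ has the states $(p,h)$ with $h\in H_p$. Such a state is initial if $p$ is the root. If $p$ has children $p_1,\dots,p_d$, we include the transition
$$\big((p,h),\ (p,h|_{\bar x}),\ (p_1,h_1)\cdots(p_d,h_d)\big)$$
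whenever $h$ agrees with each $h_j$ on their common variables. Here $h|_{\bar x}$ is the restriction of $h$ to the output variables in $\chi(p)$. Since $d\le2$, the construction takes polynomial time.

For an assignment $\alpha$ to $\bar x$, let $t_\alpha$ be the decomposition tree with each node $p$ labeled $(p,\alpha|_{\chi(p)})$. By construction, a tree is accepted exactly when it is the decomposition tree with labels $(p,h_p|_{\bar x})$, for some family $h_p\in H_p$ that agrees across every edge. By (H2), such a family comes from a single assignment. By (H1) and the definition of $H_p$, that assignment satisfies all atoms. Conversely, the restrictions of a satisfying assignment form such a family. Thus
$$\mathcal L_n(\mathcal T)=\{t_\alpha:\alpha\in Q(D)\}.$$
Every output variable lies in some $\chi(p)$, so $\alpha$ can be read off $t_\alpha$. Parts 1 and 3 of Theorem 1.2 now give the FPRAS and the FPAUS. ∎

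## 4 Counting and Uniform Sampling for Tree Automata

By Lemma 2.1, it suffices to prove Theorem 1.2 for a binary automaton $\mathcal T=(S,\Sigma,\Delta,I)$. All trees in this section are binary. Put $m=|S|$, and for $R\subseteq S$ let
$$T_i(R)=\{t:\ |t|=i\text{ and some state of }R\text{ accepts }t\}=\bigcup_{s\in R}T_i(\{s\}).$$
In particular, $\mathcal L_n(\mathcal T)=T_n(I)$.

**Fixing one subtree.** For a set $R\subseteq S$, a label $a$, and trees $x,y$, define
$$\begin{aligned}
\mathrm{left}(R,a,y)&=\{q:\ (s,a,qr)\in\Delta\text{ for some }s\in R\text{ and some }r\text{ accepting }y\},\\
\mathrm{right}(R,a,x)&=\{r:\ (s,a,qr)\in\Delta\text{ for some }s\in R\text{ and some }q\text{ accepting }x\}.
\end{aligned}$$
Both sets are computable in polynomial time. If $|x|=j$, $|y|=\ell$ and $i=j+\ell+1$, the definition of acceptance says that
$$a(x,y)\in T_i(R)\iff x\in T_j(\mathrm{left}(R,a,y))\iff y\in T_\ell(\mathrm{right}(R,a,x)).\tag{1}$$

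**Building the sketches.** A *weighting* is a function $\nu$ from trees to nonnegative rationals with finite support, stored as a list. We write $\nu(U)=\sum_{t\in U}\nu(t)$, and $\|\nu\|$ for the total weight. The next lemma is proved in Section 5.

**Lemma 4.1.** *There is a randomized procedure* Compress *that takes a weighting $\nu$, sets $A_1,\dots,A_m$ with polynomial-time membership tests, and an integer $K\ge1$. In time polynomial in the input size and $K$, it returns a weighting $\mu$ with the following properties.*

1. *For each $\eta\in(0,1)$, with probability at least $1-2^{m+1}e^{-\eta^2K/3}$, every union $U$ of some of the sets $A_s$ satisfies $\mu(U)=(1\pm\eta)\nu(U)$.*
2. *On every run, $\mu$ is supported on at most $mK$ elements of the support of $\nu$, we have $\|\mu\|\le m\|\nu\|$, and each value of $K\mu$ is an integer combination of values of $\nu$.*

By decreasing $\varepsilon$ slightly, we may assume that $1/\varepsilon$ is an integer. Set
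$$\eta=\frac{\varepsilon}{2n},\qquad K=3\eta^{-2}\big(m+1+\lceil\log_2(n/\delta)\rceil\big).$$

> **Algorithm 1: Count**
>
> For $i=1,\dots,n$:
>
> 1. Define a weighting $\nu_i$ on the trees of size $i$. If $i=1$, put $\nu_1(a)=1$ for all $a\in\Sigma$. Otherwise put $\nu_i(a(x,y))=\mu_{|x|}(x)\,\mu_{|y|}(y)$.
> 2. Let $\mu_i=\mathrm{Compress}\big(\nu_i,\ (T_i(\{s\}))_{s\in S},\ K\big)$.
>
> Return $\mu_n(T_n(I))$.

There are no binary trees of even size, so for even $i$ both weightings are zero. We abbreviate $\widetilde N_i(R)=\mu_i(T_i(R))$. The analysis depends on a single event.

**Property 1.** For all $i\le n$ and all $R\subseteq S$, we have $\widetilde N_i(R)=(1\pm\eta)\,\nu_i(T_i(R))$.

Once the earlier rounds are fixed, so is $\nu_i$. By Lemma 4.1, round $i$ then violates the property with probability at most $2^{m+1}e^{-\eta^2K/3}\le\delta/n$. Hence
$$\Pr[\text{Property 1 holds}]\ge1-\delta.\tag{2}$$

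**Lemma 4.2.** *If Property 1 holds, then for all $i\le n$ and $R\subseteq S$,*
$$(1-\eta)^i\,|T_i(R)|\ \le\ \widetilde N_i(R)\ \le\ (1+\eta)^i\,|T_i(R)|.$$

*Proof.* We prove the upper bound by induction on $i$, for all $R$ together. By Property 1 it suffices to show that $\nu_i(T_i(R))\le(1+\eta)^{i-1}|T_i(R)|$. For $i=1$ this is an equality.

For $i>1$, partition $T_i(R)$ according to the root label $a$ and the sizes $j,\ell$ of the two subtrees, where $j+\ell=i-1$. Let $P$ be one part. Below, $x$ and $y$ range over all trees of sizes $j$ and $\ell$. Each equality uses (1), and each inequality is the induction hypothesis:
$$\begin{aligned}
\nu_i(P)&=\sum_x\mu_j(x)\,\widetilde N_\ell(\mathrm{right}(R,a,x))\\
&\le(1+\eta)^{\ell}\sum_x\mu_j(x)\,|T_\ell(\mathrm{right}(R,a,x))|\\
&=(1+\eta)^{\ell}\sum_{x,y\,:\,a(x,y)\in P}\mu_j(x)\\
&=(1+\eta)^{\ell}\sum_y\widetilde N_j(\mathrm{left}(R,a,y))\\
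&\le(1+\eta)^{j+\ell}\sum_y|T_j(\mathrm{left}(R,a,y))|\ =\ (1+\eta)^{i-1}|P|.
\end{aligned}$$
Summing over the parts gives the upper bound. The lower bound is the same calculation, with $1-\eta$ in place of $1+\eta$ and the inequalities reversed. ∎

**Sampling exactly.** The sampler uses the weightings stored by Algorithm 1 and fresh random choices. If any recursive call fails, the whole procedure stops and returns $\bot$.

> **Algorithm 2: Sample$(i,R)$**
>
> 1. If $\widetilde N_i(R)=0$ or $\widetilde N_i(R)<(1-\eta)\,\nu_i(T_i(R))$, fail.
> 2. Choose $t'\in T_i(R)$ with probability $(1-\eta)\,\nu_i(t')/\widetilde N_i(R)$, and fail with the remaining probability. If $i=1$, return $t'$. Otherwise write $t'=a(x',y')$.
> 3. Let $x=\mathrm{Sample}(|x'|,\ \mathrm{left}(R,a,y'))$.
> 4. Let $y=\mathrm{Sample}(|y'|,\ \mathrm{right}(R,a,x))$.
> 5. Return $a(x,y)$.

Step 1 ensures that the probabilities in step 2 are defined and sum to at most one. By (1) and induction, any returned tree lies in $T_i(R)$, whether or not Property 1 holds.

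**Lemma 4.3.** *Fix weightings that satisfy Property 1. Then $\mathrm{Sample}(i,R)$ returns each $t\in T_i(R)$ with probability exactly $(1-\eta)^i/\widetilde N_i(R)$.*

*Proof.* We use induction on $i$. Fix $t\in T_i(R)$. By Lemma 4.2, the estimate of any nonempty set is positive. Together with Property 1, this shows that step 1 does not fail. If $i=1$, the claim follows from $\nu_1(t)=1$.

Otherwise write $t=a(x,y)$ with $|x|=j$ and $|y|=\ell$. Abbreviate $R'=\mathrm{right}(R,a,x)$ and $L(y')=\mathrm{left}(R,a,y')$. For the output to be $t$, step 2 must choose a tree $a(x',y')$ with the same root label and subtree sizes as $t$. By (1), this tree lies in $T_i(R)$ exactly when $x'\in T_j(L(y'))$. For step 3 to return $x$, we also need $x\in T_j(L(y'))$, which by (1) is equivalent to $y'\in T_\ell(R')$.

Applying the induction hypothesis to steps 3 and 4, the probability of returning $t$ is
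$$\sum_{y'\in T_\ell(R')}\ \sum_{x'\in T_j(L(y'))}
\frac{(1-\eta)\,\mu_j(x')\,\mu_\ell(y')}{\widetilde N_i(R)}\cdot
\frac{(1-\eta)^j}{\widetilde N_j(L(y'))}\cdot
\frac{(1-\eta)^\ell}{\widetilde N_\ell(R')}.$$
The three denominators are positive, since the corresponding sets contain $t$, $x$ and $y$. The sum of $\mu_j(x')$ over $x'$ equals $\widetilde N_j(L(y'))$ and cancels the second denominator. The sum of $\mu_\ell(y')$ over $y'$ then equals $\widetilde N_\ell(R')$ and cancels the third. What remains is $(1-\eta)^i/\widetilde N_i(R)$. ∎

**Proof of Theorem 1.2.**

*Running time.* Each $\mu_i$ is supported on at most $mK$ trees. So each $\nu_i$ is supported on at most $n|\Sigma|(mK)^2$ trees, which we list by pairing stored trees under every label. By part 2 of Lemma 4.1 and induction, $K^i\mu_i$ is integer-valued and $\|\mu_i\|\le(mn|\Sigma|)^i$. All weights therefore have polynomially many bits, and Algorithm 1 always runs in polynomial time. A call to $\mathrm{Sample}(n,I)$ makes at most $n$ calls in total, each of which scans the lists $\nu_i$ and $\mu_i$ for one $i$. It too runs in polynomial time.

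*Part 1.* This follows from (2) and Lemma 4.2, because $(1-\eta)^n\ge1-\varepsilon$ and $(1+\eta)^n\le e^{\varepsilon/2}\le1+\varepsilon$.

*Part 2.* The preprocessing is Algorithm 1 with $\varepsilon=1/2$, and the sampler is $\mathrm{Sample}(n,I)$. Let $N=|T_n(I)|$. If $N=0$, the sampler always returns $\bot$. If $N>0$ and Property 1 holds, Lemma 4.3 shows that all accepted trees are equally likely. By Lemma 4.2, the probability of returning a tree is then
$$\frac{(1-\eta)^nN}{\widetilde N_n(I)}\ \ge\ \Big(\frac{1-\eta}{1+\eta}\Big)^n\ \ge\ 1-2n\eta\ =\ \frac12.$$

*Part 3.* A binary tree is determined by listing its labels in preorder and marking the leaves, so $N\le M:=(2|\Sigma|)^n$. Run the preprocessing with failure probability $\delta/(3M)$. This takes polynomial time, since $\log M$ is polynomial. Then call the sampler $\lceil\log_2(3/\delta)\rceil$ times, and return the first tree obtained, or $\bot$ if there is none.

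The output is always an accepted tree or $\bot$. Given Property 1, each accepted tree has probability between $(1-\delta/3)/N$ and $1/N$. Removing the conditioning changes this by at most $\delta/(3M)\le\delta/(3N)$. Simulating the draws with fair bits, to total error $\delta/(3M)$, changes it by at most as much again. Each accepted tree thus has probability $(1\pm\delta)/N$. ∎

## 5 Compressing a Weighting via Sorted Karp–Luby Sampling

It remains to describe Compress and prove Lemma 4.1.

> **Algorithm 3: Compress$(\nu,(A_1,\dots,A_m),K)$**
>
> 1. Renumber the sets so that $\nu(A_1)\le\dots\le\nu(A_m)$. Put $B_s=A_s\setminus(A_1\cup\dots\cup A_{s-1})$, and start with $\mu=0$.
> 2. For each $s$ with $\nu(A_s)>0$, repeat $K$ times independently: draw $t\in A_s$ with probability $\nu(t)/\nu(A_s)$, and if $t\in B_s$, add $\nu(A_s)/K$ to $\mu(t)$.
> 3. Return $\mu$.

*Proof of Lemma 4.1.* The procedure inspects only the support of $\nu$, so it runs in polynomial time. There are at most $mK$ draws, and each adds either $0$ or some $\nu(A_s)/K\le\|\nu\|/K$. This gives part 2.

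For part 1, fix a union $U=\bigcup_{s\in R}A_s$. If $\nu(U)=0$, no draw lands in $U$, and $\mu(U)=0$. So suppose that $\nu(U)>0$.

The weight $\mu(U)$ is a sum of independent contributions, one per draw. A draw from $A_s$ contributes $\nu(A_s)/K$ if it lands in $U\cap B_s$, and zero otherwise. Its mean is therefore $\nu(U\cap B_s)/K$. The sets $B_s$ are disjoint and cover $U$, and those skipped in step 2 have weight zero. Hence
$$\mathbb E\,\mu(U)=\sum_s\nu(U\cap B_s)=\nu(U).$$

Let $r=\max R$. For $s>r$, the set $B_s$ is disjoint from $U$, so draws from $A_s$ contribute nothing. For $s\le r$, the sorting gives $\nu(A_s)\le\nu(A_r)\le\nu(U)$. Thus every contribution lies in $[0,\nu(U)/K]$, and the Chernoff bound yields
$$\Pr\big[\,|\mu(U)-\nu(U)|>\eta\,\nu(U)\,\big]\le2e^{-\eta^2K/3}.$$
A union bound over the $2^m$ choices of $R$ completes the proof. ∎

## 6 An Application to Unions of Conjunctive Queries

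The applications in [ACJR21] to constraint satisfaction, nested words and structured DNNF circuits are reductions to Theorems 1.1 and 1.2, and apply unchanged. Their extension to unions of queries also follows quickly, by the method of [KL83].

**Proposition 6.1** ([ACJR21]). *Fix $k$. Given a database $D$ and CQs $Q_1,\dots,Q_c$ of hypertree width at most $k$ with the same output variables, the set $W=\bigcup_jQ_j(D)$ admits an FPRAS and an FPAUS.*

*Proof.* Run the preprocessing for each query with a sufficiently small failure probability, and suppose that Property 1 holds each time. Discard the queries with estimate zero, which have no answers. If none remain, then $W=\emptyset$. Otherwise let $c$ denote the number remaining.

By Lemma 4.3, the sampler for $Q_j$ returns each of its answers with a known probability $p_j$, and $p_j|Q_j(D)|\ge1/2$. Put $p=\min_jp_j$. In one trial, choose $j$ uniformly and run its sampler with probability $p/p_j$. Keep the result only if it is not an answer to an earlier query. This can be tested by running that query's automaton on the tree $t_\alpha$ of Section 3.

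Each element of $W$ is produced with probability exactly $p/c$. A trial therefore succeeds with probability $p|W|/c\ge1/(2c)$. By the Chernoff bound, $O(c/\varepsilon^2)$ trials estimate this probability, and hence $|W|$, within a factor $1\pm\varepsilon$. Returning the first success among $O(c\log(1/\delta))$ trials gives an FPAUS, as in part 3 of Theorem 1.2, with $M$ replaced by the sum of the bounds for the individual queries. ∎
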